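# A short proof of the Berti–Bolle theorem on quasi-periodic solutions of nonlinear wave equations on $\mathbb T^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti and Bolle constructed small smooth quasi-periodic solutions of autonomous nonlinear wave equations with a multiplicative potential on $\mathbb T^d$, with frequency vector on a prescribed line. We give a short self-contained proof of their theorem under the same assumptions. It uses no symplectic change of variables, no block diagonalization and no tame estimates. The solution is constructed together with finitely many solutions of the linearized equation, whose Wronskians give the sign property needed for the measure estimates.

*Keywords:* nonlinear wave equation, quasi-periodic solutions, small divisors, multiscale analysis, Floquet solutions.

## 1 Introduction

### 1.1 Main result and historical context

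This paper concerns the equation
$$u_{tt}-\Delta u+V(x)u+g(x,u)=0,\qquad x\in\mathbb T^d,\qquad g(x,u)=a(x)u^3+O(u^4),\tag{1.1}$$
where $d\ge1$, the real functions $V,g$ are $C^\infty$, and $H:=-\Delta+V$ is positive definite.

For $d=1$, quasi-periodic solutions of equations of this kind were found by Kuksin [10] and Wayne [14]. For $d\geq2$ the normal frequencies form large clusters. The method suited to this case is the Newton and multiscale scheme of Craig–Wayne [7] and Bourgain [5, 6], which has its roots in Fröhlich–Spencer [8]. Wang [13] applied it to the Klein–Gordon equation. Berti and Bolle [2, 3] adapted it to forced equations with a multiplicative potential, using only the length of the frequency vector as a parameter. Their measure estimates rest on the monotone dependence of eigenvalues on this parameter.

For the autonomous equation (1.1), monotonicity fails on finitely many modes. This case is settled by the main theorem of the monograph [1, Theorem 1.2.1], whose proof is, to our knowledge, the only one available. That proof occupies Chapters 3–12 and two appendices. It uses action-angle variables, isotropic tori, averaging, and an iterative block diagonalization inside a Nash–Moser scheme. Here we prove the theorem without these constructions, quoting only textbook facts.

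### 1.2 Statement of the main result

Let $(\Psi_j)_{j\in\mathbb N}$ be a real orthonormal basis of $L^2(\mathbb T^d)$ with $H\Psi_j=\mu_j^2\Psi_j$ and $0<\mu_0\le\mu_1\le\dots$. Fix a finite set $\mathbb S\subset\mathbb N$, and put $\nu:=|\mathbb S|$ and $\bar\mu:=(\mu_i)_{i\in\mathbb S}$. For $\xi\in[\frac12,4]^{\mathbb S}$ let
$$v_\xi(\varphi,x):=\sum_{i\in\mathbb S}c_i(\xi)\cos\varphi_i\,\Psi_i(x),\qquad c_i(\xi):=\sqrt{2\xi_i/\mu_i}.$$

**Birkhoff matrices.** The numbers $\frac34(2-\delta_{ji})\mu_j^{-1}\mu_i^{-1}\int_{\mathbb T^d}a\Psi_j^2\Psi_i^2\,dx$, with $i\in\mathbb S$, form a matrix $\mathcal A$ for $j\in\mathbb S$ and a matrix $\mathcal B$ for $j\in\mathbb S^c$. Assuming $\mathcal A$ invertible, define
$$\beta_j:=\mu_j-(\mathcal B\mathcal A^{-1}\bar\mu)_j,\qquad \mathfrak g:=\max\{0,-\min_{j\in\mathbb S^c}\beta_j\},\qquad \mathbb F:=\{j\in\mathbb S^c:|\beta_j|\le\mathfrak g\}.$$
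Since $\beta_j\to+\infty$, the set $\mathbb F$ is finite, and
$$\beta_j>\mathfrak g\qquad\forall j\in\mathbb S^c\setminus\mathbb F.\tag{1.2}$$
Put $w_\xi:=3a\,(\mathcal A^{-1}\bar\mu)\cdot\partial_\xi(v_\xi^2)$. Fix a finite set $\mathbb M$, with $\mathbb F\subset\mathbb M\subset\mathbb S^c$, such that
$$2\mu_j(\mu_j-\mathfrak g)>\max_\xi\|w_\xi\|_\infty\qquad\forall j\in\mathbb S^c\setminus\mathbb M.\tag{1.3}$$
The set $\mathbb M$ of [1] has this property. Indeed, it is chosen so that $\mu_j\ge C(1+\|a\|_\infty\|\mathcal A^{-1}\|)$ outside it, with $C$ large.

**Non-resonance and non-degeneracy conditions.** For some $\gamma_0,\tau_0>0$ we assume the following.

- **(H1)** $|\bar\mu\cdot\ell|\ge\gamma_0\langle\ell\rangle^{-\tau_0}$ for $\ell\in\mathbb Z^\nu\setminus\{0\}$, and $|\bar\mu\cdot\ell+\mu_j|\ge\gamma_0\langle\ell\rangle^{-\tau_0}$ for $\ell\in\mathbb Z^\nu$, $j\in\mathbb S^c$.
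- **(H2)** $|\bar\mu\cdot\ell+\mu_j\pm\mu_k|\ge\gamma_0\langle\ell\rangle^{-\tau_0}$ for $\ell\in\mathbb Z^\nu$, $j\in\mathbb M$, $k\in\mathbb S^c$, except for the minus sign with $\ell=0$, $j=k$.
- **(H3)** $\det\mathcal A\ne0$.
- **(H4)** $\beta_j+\beta_k\neq0$ for all $j,k\in\mathbb F$, and $\beta_j\ne\beta_k$ if moreover $j\ne k$.

**Parameter.** Fix $\gamma_1\in(0,1)$ and $\tau_1\geq1$. Let $\bar\omega:=\bar\mu+\varepsilon^2\zeta$, with $\zeta\in\mathcal A([1,2]^{\mathbb S})$, satisfy
$$|\bar\omega\cdot\ell|\ge\frac{\gamma_1}{\langle\ell\rangle^{\tau_1}},\qquad \Big|p_0+\sum_{i\le j}p_{ij}\bar\omega_i\bar\omega_j\Big|\ge\frac{\gamma_1}{\langle p\rangle^{\tau_1}}\tag{1.4}$$
for all nonzero integer vectors $\ell$ and $(p_0,p)$. For $\lambda\in\Lambda:=[-\lambda_0,\lambda_0]$ set
$$\rho:=1+\varepsilon^2\lambda,\qquad \omega:=\rho\bar\omega=\bar\mu+\varepsilon^2\mathcal A\xi,\qquad \xi=\xi(\lambda):=\mathcal A^{-1}(\rho\zeta+\lambda\bar\mu).$$
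Here $\lambda_0>0$ is a constant, small enough that $\xi(\lambda)\in[\frac12,4]^{\mathbb S}$.

Put $g_\varepsilon(x,u):=\varepsilon^{-3}g(x,\varepsilon u)=au^3+O(\varepsilon)$, a smooth function of $(\varepsilon,x,u)$. Then $\varepsilon u(\omega t,x)$ solves (1.1) provided
$$F(u):=(\omega\cdot\partial_\varphi)^2u+Hu+\varepsilon^2g_\varepsilon(x,u)=0.\tag{1.5}$$

**Theorem 1.1 (Berti–Bolle).** *Assume (H1)–(H4). There are constants $\varepsilon_0,c,C,C_s>0$ such that, for $0<\varepsilon<\varepsilon_0$ and every $\zeta$ satisfying (1.4), the following holds.*

1. *There is a Cantor-like set $\mathcal G\subset\Lambda$ with $|\Lambda\setminus\mathcal G|\le C\varepsilon^c$.*
2. *For each $\lambda\in\mathcal G$, equation (1.5) has a real solution $u_\lambda\in C^\infty(\mathbb T^\nu\times\mathbb T^d)$, even in $\varphi$, with $\|u_\lambda-v_{\xi(\lambda)}\|_{C^s}\le C_s\varepsilon$ for all $s$.*

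*Moreover $\lambda\mapsto u_\lambda$ is Lipschitz from $\mathcal G$ to each $C^s$.*

The monograph also assumes a quadratic Diophantine condition on $\bar\mu$, which is not needed once (1.4) is given. The genericity of the assumptions is a separate result [1, Theorem 1.2.3], which we do not revisit.

### 1.3 Outline of proof

Two observations account for the simplification.

1. **Conserved quantities replace the block diagonalization (Section 5).** Only the modes in $\mathbb S\cup\mathbb F$ can spoil monotonicity. Along with $u$, we construct solutions of the linearized equation that live essentially on these modes. Their Wronskians with an approximate null vector of the linearized operator are almost conserved. For most $\lambda$ this forces that vector to be small on $\mathbb S\cup\mathbb F$, so it only feels the monotone part of the operator.

2. **A degree bound replaces the tame estimates (Sections 4 and 6).** We construct an approximate right inverse that at most doubles the degree of a trigonometric polynomial. The nonlinear iteration then needs only Bernstein's inequality, and it gives smoothness directly.

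Several ingredients come from earlier work.

- The sets $\mathbb F,\mathbb M$, and the role of (1.2) and (H4), are from [1].
- The shift parameter $\theta$ and the counting of intervals through the degree of a polynomial are due to Bourgain [5, 6]. The Fubini argument in $(\lambda,\theta)$ and the definition of singular sites follow [2, 3].
- Lemma 3.2 and its proof are those of [2, Lemma 4.2], which refines [6, Lemma 20.14]; see also [4]. Lemma 4.3 is a form of the Fröhlich–Spencer resolvent expansion [8].
- Computing a torus together with its Floquet data is familiar in finite dimensions [12, 9]. Our pair $(X_i,Y_i)$ corresponds to the frame used in [11].

### 1.4 Basic notation

Put $b:=\nu+d$. A function on $\mathbb T^b$ is identified with its Fourier coefficients, indexed by the *sites* $y=(\ell,m)\in\mathbb Z^\nu\times\mathbb Z^d$. We write $|y|$ for the sup norm, $|y|_2$ for the Euclidean norm, and $\langle y\rangle:=\max(1,|y|)$.

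The cube of radius $R$ centred at $y$ is $Q_R(y)$, and $Q_R:=Q_R(0)$. The projection on $Q_R$ is $\Pi_R$. A function has *degree $\le R$* if its coefficients are supported in $Q_R$.

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, with normalized measure in $\varphi$. The norm $\|\cdot\|_1$ is the $\ell^1$ norm of the Fourier coefficients. For functions that are $C^2$ in $\lambda$ on an interval, we set
$$|f|_s:=\max_{\alpha\le2}\sup_\lambda\|\partial_\lambda^\alpha f\|_{C^s},\qquad |f|_*:=\max_{\alpha\le2}\sup_\lambda\|\partial_\lambda^\alpha f\|_1,$$
so that $|f|_0\le|f|_*\le C|f|_{b+1}$. For tuples we take the maximum over the components.

Constants never depend on $\varepsilon,\zeta,\lambda$ or on the step of the iteration, and $\varepsilon$ is always small enough. A quantity is $O(N^{-\infty})$ if it is at most $C_pN^{-p}$ for every $p$.

## 2 Extended system and first approximate solution

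In this section we add to (1.5) the equations for the special solutions of its linearization, and we solve the resulting system up to $O(\varepsilon^\infty)$.

For real $u$ and $\theta\in\mathbb R$ define
$$\nabla_\theta:=\rho\,(\bar\omega\cdot\partial_\varphi+\mathrm i\theta),\qquad L_\theta:=\nabla_\theta^2+H+\varepsilon^2g_\varepsilon'(x,u),$$
where $g'_\varepsilon:=\partial_ug_\varepsilon$. The operator $L_\theta$ is symmetric, and
$$L_\theta(e^{\mathrm i\ell\cdot\varphi}h)=e^{\mathrm i\ell\cdot\varphi}L_{\theta+\bar\omega\cdot\ell}\,h.\tag{2.1}$$
On Fourier coefficients it acts as
$$L_\theta=\mathrm{diag}\big(|m|_2^2-t_\ell^2\big)+T,\qquad t_\ell:=\rho(\bar\omega\cdot\ell+\theta),\tag{2.2}$$
where $T$ is the convolution with the coefficients of $V+\varepsilon^2g'_\varepsilon(x,u)$.

The unknown is $U=\big(u,(Y_i)_{i\in\mathbb S},(\Phi_k,\theta_k)_{k\in\mathbb F}\big)$. We always impose the symmetries
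$$u,\ Y_i\ \text{ real and even in }\varphi,\qquad \Phi_k(-\varphi,x)=\overline{\Phi_k(\varphi,x)},\qquad\theta_k\in\mathbb R.\tag{2.3}$$
Writing $X_i:=\partial_{\varphi_i}u$, we set
$$\mathcal F(U):=\Big(F(u),\ \big(L_0Y_i+2\varepsilon^2\nabla_0X_i\big)_{i\in\mathbb S},\ \big(L_{\theta_k}\Phi_k\big)_{k\in\mathbb F}\Big).$$
The components of $\mathcal F(U)$ have the symmetries of $u,Y_i,\Phi_k$ respectively. If $\mathcal F(U)=0$, then along $\varphi=\omega t$ the functions $X_i$, $Y_i+\varepsilon^2tX_i$ and $e^{\mathrm i\rho\theta_kt}\Phi_k$ solve the linearized wave equation.

**Proposition 2.1 (First approximate solution).** *There is $U^{\rm app}$, smooth in $\lambda\in\Lambda$, such that for every $s$ we have $|U^{\rm app}|_s\le C_s$, $|\mathcal F(U^{\rm app})|_s=O(\varepsilon^\infty)$, and*
$$\begin{gathered}|u-v_\xi|_s+\Big|Y_i-\sum_{j\in\mathbb S}(\mathcal A^{-1})_{ji}\,\partial_{\xi_j}v_\xi\Big|_s+|\Phi_k-\Psi_k|_s\le C_s\varepsilon,\\ |\theta_k-\mu_k|\le C\varepsilon^2,\qquad|\partial_\lambda\theta_k+\varepsilon^2\beta_k|\le C\varepsilon^3.\end{gathered}\tag{2.4}$$

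*Proof.* We regard $\xi$ as independent of $\varepsilon$, with $\omega=\bar\mu+\varepsilon^2\mathcal A\xi$. We construct formal power series in $\varepsilon$ whose coefficients are smooth in $(\xi,\varphi,x)$. By Borel's lemma, these are the Taylor series of smooth functions with the same symmetries. At the end we substitute $\xi=\xi(\lambda)$.

**Step 1. The functions $u$ and $Y_i$.** The operator $(\bar\mu\cdot\partial_\varphi)^2+H$ has eigenvalues $(\mu_j-\bar\mu\cdot\ell)(\mu_j+\bar\mu\cdot\ell)$. One factor has modulus at least $\mu_j$. By (H1), the other has modulus at least $c\langle\ell\rangle^{-\tau_0}$, unless $j\in\mathbb S$ and $\ell=\pm e_j$. So, on even functions, the kernel is spanned by the $\cos\varphi_i\Psi_i$, and the operator is invertible on smooth functions orthogonal to the kernel.

Put $u=v_{\xi'}+\varepsilon^2\psi$, with $\psi$ orthogonal to the kernel. The part of $F(u)=0$ orthogonal to the kernel determines $\psi$ order by order, in terms of $(\xi,\xi')$. The coefficient of $\cos\varphi_i\Psi_i$ in $av_{\xi'}^3$ is $2\mu_ic_i(\xi')(\mathcal A\xi')_i$. Hence the remaining equations are
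$$2\mu_ic_i(\xi')\big(\mathcal A(\xi'-\xi)\big)_i+O(\varepsilon)=0,\qquad i\in\mathbb S.$$
By (H3) they have a formal solution $\xi'=\xi+O(\varepsilon)$.

Set $Y_i:=\sum_j(\mathcal A^{-1})_{ji}\partial_{\xi_j}u$. The derivative of $\omega$ in this direction is $\varepsilon^2e_i$. Therefore differentiating $F(u)=0$ gives $L_0Y_i+2\varepsilon^2\nabla_0X_i=0$.

**Step 2. The pairs $(\Phi_k,\theta_k)$.** The operator $(\bar\mu\cdot\partial_\varphi+\mathrm i\mu_k)^2+H$ has eigenvalues $(\mu_j-\mu_k-\bar\mu\cdot\ell)(\mu_j+\mu_k+\bar\mu\cdot\ell)$. Use (H2) for $j\in\mathbb S^c$ and (H1) for $j\in\mathbb S$. They show that the kernel is spanned by $\Psi_k$, and that the operator is invertible on smooth functions orthogonal to $\Psi_k$.

Put $\Phi_k=\Psi_k+\varepsilon^2\psi$ with $\psi\perp\Psi_k$, and $\rho\theta_k=\mu_k+\varepsilon^2\varpi$. As before, $\psi$ is determined order by order, and there remains the real equation
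$$-2\mu_k\varpi+\langle3av_\xi^2\Psi_k,\Psi_k\rangle+O(\varepsilon)=0.$$
Averaging $v_\xi^2$ in $\varphi$ gives
$$\langle3av_\xi^2\Psi_j,\Psi_j\rangle=2\mu_j(\mathcal B\xi)_j\qquad\forall j\in\mathbb S^c.\tag{2.5}$$
Hence $\rho\theta_k=\mu_k+\varepsilon^2(\mathcal B\xi)_k+O(\varepsilon^3)$. Since $\partial_\lambda\xi=\mathcal A^{-1}\bar\mu+O(\varepsilon^2)$, the last bound in (2.4) follows. ∎

## 3 Separation properties of singular sites

Here we bound the length of chains of singular sites, and then fix the constants of the proof.

Let $\tau_2:=3\tau_1+\nu^2+4$. We say that $\lambda$ satisfies **(NR)** if
$$\Big|p_0+\sum_{i\le j}p_{ij}\omega_i\omega_j\Big|\ge\frac{\gamma_1}4\langle p\rangle^{-\tau_2}\qquad\text{for all integer }(p_0,p)\ne0.$$

**Lemma 3.1.** *Condition (NR) fails only on a subset of $\Lambda$ of measure at most $C\varepsilon$.*

*Proof.* If $p_0=0$, or if $|p|\le\varepsilon^{-1/(\tau_1+1)}$, the inequality follows from (1.4), because $\rho^2=1+O(\varepsilon^2)$. Otherwise it can fail only when $0<|p_0|\le C|p|$. The function $\rho^{-2}p_0+\sum p_{ij}\bar\omega_i\bar\omega_j$ then has $\lambda$-derivative of modulus at least $\varepsilon^2$. So the inequality fails on a set of measure at most $C\varepsilon^{-2}|p|^{-\tau_2}$. Summing over these $(p_0,p)$ gives the claim. ∎

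Let $\Upsilon:=\|V\|_1+1$. A site $(\ell,m)$ is *singular* for $L_\theta$ if $\big||m|_2^2-t_\ell^2\big|<4\Upsilon$. A *$\Gamma$-chain* is a sequence of distinct sites in which consecutive terms are at distance at most $\Gamma$.

**Lemma 3.2 (Length of chains).** *There is a constant $C_*\geq 1$ with the following property. Assume (NR), and let $\theta\in\mathbb R$, $\Gamma\ge2$, $K\ge1$. A $\Gamma$-chain of singular sites $(\ell_q,m_q)$, in which each value of $m$ occurs at most $K$ times, has at most $(\Gamma K)^{C_*}$ terms.*

*Proof.* The points $z_q:=(t_{\ell_q},m_q)\in\mathbb R^{1+d}$ are distinct by (1.4). For the bilinear form $[(t,m),(t',m')]:=m\cdot m'-tt'$ we have $|[z_q,z_q]|<4\Upsilon$.

Let $W$ be the span of the differences $z_q-z_{q'}$. We show by induction on $r\leq d+1$ that, if $\dim W\le r$, the chain has at most $J_r$ terms, where $J_r\le(\Gamma K)^C$ is an integer. Clearly $J_0=1$.

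Suppose that $\dim W=r$ and that the chain has more than $J_{r-1}$ terms. Then the differences within any $J_{r-1}+1$ consecutive terms already span $W$. So for each $q$ there is a basis of $W$ of the form
$$f_\alpha=z_{q_\alpha}-z_q=(\omega\cdot\ell^\alpha,m^\alpha),\qquad|\ell^\alpha|,|m^\alpha|\le B:=\Gamma J_{r-1}.$$
Expanding $[z_q+f_\alpha,z_q+f_\alpha]$ gives $|[z_q,f_\alpha]|\le CB^2$.

Put $R:=(m^\alpha\cdot m^{\alpha'})_{\alpha,\alpha'}$ and $e:=(\omega\cdot\ell^\alpha)_\alpha$. Then
$$\det\big([f_\alpha,f_{\alpha'}]\big)=\det R-e^\top\mathrm{adj}(R)\,e.$$
This is the value at $\omega$ of an integer polynomial as in (NR), with coefficients at most $CB^{2r}$. The polynomial is not zero, because $\det R+e^\top\mathrm{adj}(R)e$ is the Euclidean Gram determinant of the basis. Hence the determinant has modulus at least $B^{-C}$.

In particular the form is nondegenerate on $W$. Let $\pi$ be the projection on $W$ that is orthogonal for this form. Cramer's rule gives $|\pi z_q|\le B^C$ for every $q$. Since $z_q-z_{q'}=\pi z_q-\pi z_{q'}$, all the $m_q$ lie in a cube of radius $2B^C$. The chain therefore has at most $K(4B^C+1)^d$ terms. ∎

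**Choice of the constants.** Fix integers, in this order,
$$\chi\ge\max\{48,(b+4)C_*+4\},\quad\sigma\ge\chi\tau_1+1,\quad\tau\ge8(\sigma+1)(3b+\tau_1+6),\quad s_1:=3\chi\tau.$$
Define
$$N_{-1}:=\lceil\varepsilon^{-1/(2\chi\sigma)}\rceil,\quad N_{n+1}:=N_n^\chi,\quad M_n:=N_n^{\sigma+1},\quad\eta_n:=N_n^{-\tau},\quad\delta_n:=N_n^{-3\tau}.$$
Thus $\varepsilon^{-1}\le N_0^{2\sigma}\le2\varepsilon^{-1}$, and all the scales are large.

**Definition 3.3.** A family $U$, of class $C^2$ on an interval $I\subset\Lambda$, is *admissible* if it consists of trigonometric polynomials, satisfies (2.3), and $|U-U^{\rm app}|_{s_1}\le\varepsilon^3$.

An admissible $U$ satisfies (2.4) with $s=s_1$. The kernel $(T_y)$ of the convolution in (2.2) then satisfies
$$\sum_y|T_y|\le\Upsilon,\qquad\sum_{|y|>r}|T_y|\le Cr^{b-s_1}.\tag{3.1}$$

## 4 Multiscale analysis

The aim of this section is Proposition 4.1, which turns $L^2$ lower bounds into an approximate right inverse with controlled degree. The parameter $\lambda$ and the admissible $U$ are fixed throughout.

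### 4.1 Multiscale proposition

We must invert $L_0$ and the $L_{\theta_k}$, which have approximate kernels. Put $\theta_*:=0$ and
$$\mathcal Z_*:=\{2\nabla_0Y_i+\varepsilon^2X_i:\ i\in\mathbb S\},\qquad\mathcal Z_k:=\{Z_k\},\quad Z_k:=2\mathrm i\rho\nabla_{\theta_k}\Phi_k\quad(k\in\mathbb F).$$
The index $\kappa$ ranges over $\mathbb F\cup\{*\}$.

A finite set of sites $E$ is *$\eta$-resonant* for $L_\theta$ if $\|L_\theta h\|<\eta\|h\|$ for some $h$ supported in $E$. The function $L_\theta h$ is not truncated here, so any set containing a resonant set is resonant. For $n\ge1$ consider the following conditions.

- $(\mathrm A)_n$: the set of $\theta\in[-M_n,M_n]$ such that $Q_{M_n}$ is $\eta_n$-resonant for $L_\theta$ has measure at most $N_n^{-\sigma}$.
- $(\mathrm B)_n$: for every $\kappa$ and every $h$ of degree $\le M_n$,
$$\|L_{\theta_\kappa}h\|+\sum_{Z\in\mathcal Z_\kappa}|\langle h,Z\rangle|\ge\eta_n\|h\|.$$

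**Proposition 4.1 (Multiscale).** *Let $n\ge1$ and $N:=N_n$, and let $U$ have degree $\le N$. Assume (NR), $(\mathrm B)_n$, and $(\mathrm A)_{n'}$ for $1\le n'<n$. Then for every $\kappa$ and every $R\in[N,N^2]$ there is a linear map $f\mapsto(h,(c_Z)_{Z\in\mathcal Z_\kappa})$, defined for $f$ of degree $\le R$, such that $h$ has degree $\le2R$ and*
$$\|h\|_1+\sum_Z|c_Z|\le N^{2\tau}\|f\|_1,\qquad\Big\|L_{\theta_\kappa}h+\sum_Zc_ZZ-f\Big\|_1\le N^{-1}\|f\|_1.$$

### 4.2 Multiscale step

Let $A$ be an operator on sequences over a lattice $\mathbb Z^b$ or $\mathbb Z^d$. Assume that it is the sum of a diagonal operator and a convolution $T$ with $\sum|T_y|\le\Upsilon$. We write $\mathbf 1_y$ for the indicator of a site $y$.

**Definition 4.2.** A site $y$ is *$(K,r)$-good* if there is $G_y$ supported in $Q_r(y)$ with $\|G_y\|_1\le K$ and $\|AG_y-\mathbf 1_y\|_1\le\frac14$. Otherwise it is *$(K,r)$-bad*.

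For $A=L_\theta$ and $K\ge1$, a non-singular site is good: divide $\mathbf 1_y$ by the diagonal entry.

**Lemma 4.3 (Multiscale step).** *Let $K\geq1$, let $r,N$ be positive integers with $N\ge32r^2$, and put $\varsigma:=\sum_{|y|>r}|T_y|$. Assume that every $8r^2$-chain of $(K,r)$-bad sites has diameter at most $N/2$.*

*Let $f$ be supported in a finite set $E$, and let $E^+$ be the $N$-neighbourhood of $E$. Suppose that a bounded sequence $h_0$ solves $Ah_0=f$ on $E^+$, and put $B:=|E^+|\sup_y|h_0(y)|$. Then there is $h$ supported in $E^+$ with*
$$\|h\|_1\le CKB,\qquad\|Ah-f\|_1\le C(2^{-r}+\varsigma)KB.$$

*Proof.* Let $\Omega$ be the union of $E$ and of all $8r^2$-chains of bad sites that start within distance $8r^2$ of $E$. Put $\mathrm d(y):=\mathrm{dist}(y,\Omega)$. Then $\{\mathrm d\le8r^2\}\subset E^+$, and all sites with $0<\mathrm d\le8r^2$ are good.

Let $\phi$ be the indicator of $\{\mathrm d\le4r^2\}$. Since $\phi$ commutes with the diagonal part of $A$,
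$$A(\phi h_0)=f+[T,\phi]h_0=f+e+e'.$$
Here $e$ comes from the entries $T_y$ with $|y|\le r$, and $e'$ from the others. Thus $e$ is supported in $\{|\mathrm d-4r^2|\le r\}$, and
$$\|e\|_1\le2\Upsilon B,\qquad\|e'\|_1\le2\varsigma B.$$

For a good site $y$ write $AG_y=\mathbf 1_y-P_y+P'_y$, where $P_y$ is supported in $Q_{2r}(y)$ and $P'_y$ outside it. Then $\|P_y\|_1\le\frac14$ and $\|P'_y\|_1\le K\varsigma$. Extend $G,P,P'$ linearly to sequences supported on good sites.

For $i<r$, the sequence $P^ie$ is supported in $\{|\mathrm d-4r^2|\le2r^2\}$, which consists of good sites. So we may define
$$h:=\phi h_0-G\sum_{i<r}P^ie.$$
This sequence is supported in $E^+$ and satisfies
$$Ah-f=e'+P^re-P'\sum_{i<r}P^ie.$$
Both estimates follow. ∎

### 4.3 Proof of Proposition 4.1

For $n'\ge0$, call a site *$n'$-bad* for $L_\theta$ if it is $(N_{n'}^{2\tau},N_{n'})$-bad. Such a site is singular. We prove the following property by induction, for $0\le n'<n$.

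- $(\mathrm C)_{n'}$: for all $\theta\in\mathbb R$ and $m\in\mathbb Z^d$, a cube of radius $N_{n'+1}$ contains at most $N_{n'}^{b+1}$ sites $(\ell,m)$ that are $n'$-bad for $L_\theta$.

If $0<|\ell-\ell'|\le2N_{n'+1}$, then (1.4) gives $|\bar\omega\cdot(\ell-\ell')|\ge cN_{n'}^{1-\sigma}$. So, to prove $(\mathrm C)_{n'}$, it suffices to show the following:
$$\text{for fixed }m,\text{ the numbers }\theta+\bar\omega\cdot\ell\text{ of the }n'\text{-bad sites lie in }N_{n'}^{b+1}\text{ intervals of length }CN_{n'}^{-\sigma}.\tag{4.1}$$

**Step 1. A consequence of $(\mathrm C)_{n'-1}$.** Put $r:=N_{n'-1}$. An $8r^2$-chain of $(n'-1)$-bad sites has at most $r^{(b+4)C_*}$ terms. Otherwise an initial segment that is just too long would lie in a cube of radius $N_{n'}$, and would contradict Lemma 3.2 with $K=r^{b+1}$. Hence its diameter is at most $N_{n'}/2$.

Lemma 4.3 thus applies with $K=r^{2\tau}\le N_{n'}^{\tau/24}$. By (3.1), $\varsigma\le CN_{n'}^{b-3\tau}$. Suppose that $E$ is a cube of radius at most $N_{n'}^2$, and that $\sup|h_0|\le CN_{n'}^\tau$. Then the lemma gives $h$ supported in $E^+$ with
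$$\|h\|_1\le N_{n'}^{3\tau/2},\qquad\|L_\theta h-f\|_1\le N_{n'}^{-1}.\tag{4.2}$$

**Step 2. Proof of $(\mathrm C)_0$.** Fix a site $(\ell,m)$ and consider $A:=H-t_\ell^2$ on $\mathbb Z^d$. Take $r=N_{-1}$, $N=N_0$ and $K=1$. Bad sites for $A$ are singular, and Lemma 3.2 with $\ell$ fixed verifies the chain hypothesis of Lemma 4.3.

Suppose that $t_\ell^2$ is at distance at least $\varepsilon$ from the spectrum of the compression of $H$ to $Q_{N_0}(m)$. Then $Ah_0=\mathbf 1_m$ can be solved on this cube with $\sup|h_0|\le\varepsilon^{-1}$. Lemma 4.3 gives $G$ supported in the cube with
$$\|G\|_1\le CN_0^d\varepsilon^{-1}\le N_0^{2\tau},\qquad\|AG-\mathbf 1_m\|_1\le\tfrac18.$$
The remaining term of $L_\theta$ satisfies $\|\varepsilon^2g'_\varepsilon\,e^{\mathrm i\ell\cdot\varphi}G\|_1\le C\varepsilon N_0^d\le\frac18$. So $(\ell,m)$ is not $0$-bad.

The compression has $(2N_0+1)^d$ eigenvalues, all at least $\mu_0^2$. The excluded values of $t_\ell$ therefore lie in $2(2N_0+1)^d$ intervals of length $C\varepsilon\le N_0^{-\sigma}$. This is (4.1).

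**Step 3. Proof of $(\mathrm C)_{n'}$ for $n'\geq1$.** Let $(\ell,m)$ be $n'$-bad for $L_\theta$. If $|m|>N_{n'}^\sigma$, singularity gives $\big||t_\ell|-|m|_2\big|\le CN_{n'}^{-\sigma}$, and (4.1) holds with two intervals.

Let now $|m|\le N_{n'}^\sigma$. By singularity, $\theta':=\theta+\bar\omega\cdot\ell$ lies in $[-M_{n'},M_{n'}]$. By (2.1), the site $y:=(0,m)$ is $n'$-bad for $L_{\theta'}$.

We claim that $E^+:=Q_{N_{n'}}(y)$ is $\eta_{n'}$-resonant for $L_{\theta'}$. If not, $L_{\theta'}:\ell^2(E^+)\to\ell^2(\mathbb Z^b)$ is bounded below by $\eta_{n'}$. Its adjoint is then onto, so $L_{\theta'}h_0=\mathbf 1_y$ on $E^+$ for some $h_0$ of $\ell^2$ norm at most $N_{n'}^\tau$. By (4.2) with $E=\{y\}$, the site $y$ would not be $n'$-bad.

Consider the set of all $\theta'$ for which $E^+$ is $\eta_{n'}$-resonant. Its boundary points are zeros of $\det(\mathcal M(\theta')-\eta_{n'}^2)$, where $\mathcal M(\theta')$ is the Gram matrix in $\ell^2$ of the vectors $L_{\theta'}\mathbf 1_z$, $z\in E^+$. This determinant is a polynomial in $\theta'$ of degree exactly $4|E^+|$. So the set is a union of at most $4|E^+|+1\le N_{n'}^{b+1}$ intervals.

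Since $E^+\subset Q_{M_{n'}}$, condition $(\mathrm A)_{n'}$ shows that each of these intervals meets $[-M_{n'},M_{n'}]$ in length at most $N_{n'}^{-\sigma}$. This proves (4.1).

**Step 4. Conclusion.** Let $E:=Q_R$, so that $E^+\subset Q_{2R}\subset Q_{M_n}$, and let $y\in E$. By $(\mathrm B)_n$, the map $h\mapsto(L_{\theta_\kappa}h,(\langle h,Z\rangle)_Z)$ is bounded below by $c\eta_n$ on $\ell^2(E^+)$. By duality there are $h_0$ and $(c_Z)$, of $\ell^2$ norm at most $CN^\tau$, with
$$L_{\theta_\kappa}h_0=\mathbf 1_y-\sum_Zc_ZZ\qquad\text{on }E^+.$$
The right-hand side is supported in $E$, because $U$ has degree $\le N$. By $(\mathrm C)_{n-1}$ and (4.2) we obtain the required $h$ for $f=\mathbf 1_y$. We extend to all $f$ by linearity. ∎

## 5 Measure estimates

We now show that $(\mathrm A)_n$ and $(\mathrm B)_n$ hold for most $\lambda$ when $U$ is an accurate solution of the extended system.

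**Proposition 5.1 (Measure estimate).** *Let $n\ge1$. Let $U$ be admissible on an interval $I$, of degree $\le N_n$, with $|\mathcal F(U)|_0\le\eta_n^3$. Then, outside a subset of $I$ of measure at most $N_n^{-1-\tau/16}$, condition $(\mathrm B)_n$ holds, and $(\mathrm A)_n$ holds with $2\eta_n$ in place of $\eta_n$.*

We drop the index $n$ and note that $\eta\le\varepsilon^8$. Two kinds of curves $\theta(\lambda)$ are treated together:

- constant curves $\theta\in[-M,M]$, for which we put $\mathcal Z:=\emptyset$;
- the curves $\theta_\kappa(\lambda)$, for which we put $\mathcal Z:=\mathcal Z_\kappa$.

A *quasimode* at $\lambda$ is a function $h$ of degree $\le M$ such that
$$\|h\|=1,\qquad\|L_\theta h\|+\sum_{Z\in\mathcal Z}|\langle h,Z\rangle|<2\eta.$$
We call $\lambda$ *clear* for the curve if
$$|\bar\omega\cdot\ell+\theta-\theta'|\ge\eta^{1/4}\qquad\text{for all }|\ell|\le2M,\quad\theta'\in\{0\}\cup\{\pm\theta_k:k\in\mathbb F\}.\tag{5.1}$$
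For the curve $\theta_\kappa$, the case $\ell=0$, $\theta'=\theta_\kappa$ is omitted from (5.1).

Write a quasimode as $h=\sum_jh_j(\varphi)\Psi_j=\sum_{\ell,j}h_{\ell j}e^{\mathrm i\ell\cdot\varphi}\Psi_j$. Since $\|(\nabla_\theta^2+H)h\|\le C\varepsilon^2$, we have
$$\sum\mu_j^2(|t_\ell|-\mu_j)^2|h_{\ell j}|^2\le\sum(t_\ell^2-\mu_j^2)^2|h_{\ell j}|^2\le C\varepsilon^4,\qquad\|H^{-1/2}\nabla_\theta h\|\le C.\tag{5.2}$$

### 5.1 Conserved quantities

**Lemma 5.2.** *If $\lambda$ is clear and $h$ is a quasimode, then $\|h_j\|_{L^2(\mathbb T^\nu)}\le C\varepsilon$ for all $j\in\mathbb S\cup\mathbb F$.*

*Proof.* All error terms below are measured in $L^2(\mathbb T^\nu)$. For a function $\Phi$ and a real number $\theta'$, define the Wronskian
$$W(\Phi)(\varphi):=\int_{\mathbb T^d}\big(\nabla_\theta h\,\overline\Phi-h\,\overline{\nabla_{\theta'}\Phi}\big)\,dx.$$
By the product rule and the symmetry of $H$,
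$$\nabla_{\theta-\theta'}W(\Phi)=\int_{\mathbb T^d}\big(L_\theta h\,\overline\Phi-h\,\overline{L_{\theta'}\Phi}\big)\,dx.\tag{5.3}$$
We use the pairs $(\Phi,\theta')=(\Phi_k,\theta_k)$, $(\overline{\Phi_k},-\theta_k)$, $(X_i,0)$ and $(Y_i,0)$. We also set
$$\widetilde W_i:=W(Y_i)-\varepsilon^2\int_{\mathbb T^d}hX_i\,dx.$$
All these functions of $\varphi$ have degree $\le2M$.

**Step 1. The Wronskians are small.** We have $L_0X_i=\partial_{\varphi_i}F(u)$. Its sup norm is at most $C\eta$, by interpolation between $\|F(u)\|_{C^0}\le\eta^3$ and $\|F(u)\|_{C^2}\le C$. So (5.3) and the smallness of $\mathcal F(U)$ give
$$\begin{gathered}\nabla_{\theta-\theta_k}W(\Phi_k)=O(\eta),\qquad\nabla_{\theta+\theta_k}W(\overline{\Phi_k})=O(\eta),\\ \nabla_\theta W(X_i)=O(\eta),\qquad\nabla_\theta\widetilde W_i=-\varepsilon^2W(X_i)+O(\eta).\end{gathered}\tag{5.4}$$
By (5.1), these equations control every Fourier coefficient except the following means.

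- For the curve $\theta_k$, the mean of $W(\Phi_k)$. It equals $-2\langle h,\nabla_{\theta_k}\Phi_k\rangle$, which is $O(\eta)$ by the definition of $\mathcal Z_k$.
- For the curve $\theta_*=0$, the means of $W(X_i)$ and $\widetilde W_i$. Averaging the last equation in (5.4) shows that the first is $O(\varepsilon^{-2}\eta)=O(\eta^{3/4})$. The second equals $-\langle h,2\nabla_0Y_i+\varepsilon^2X_i\rangle$, which is $O(\eta)$ by the definition of $\mathcal Z_*$.

In every case $W(\Phi_k)$, $W(\overline{\Phi_k})$ and $W(X_i)$ are $O(\eta^{3/4})$, and then $\widetilde W_i=O(\eta^{1/2})$. In particular all four are $O(\varepsilon)$.

**Step 2. The Wronskians control $h_j$.** Replace $\Phi_k,X_i,Y_i$ by their leading terms in (2.4). By the last bound in (5.2), this changes the Wronskians by $O(\varepsilon)$. Write $\dot h_j:=\nabla_\theta h_j$.

For $k\in\mathbb F$ we obtain $\dot h_k\pm\mathrm i\mu_kh_k=O(\varepsilon)$ for both signs. Hence $h_k=O(\varepsilon)$.

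For $i\in\mathbb S$, using that $\mathcal A^{-1}$ is invertible, we obtain
$$\dot h_i\sin\varphi_i-\mu_ih_i\cos\varphi_i=O(\varepsilon),\qquad\dot h_i\cos\varphi_i+\mu_ih_i\sin\varphi_i=O(\varepsilon).$$
Eliminating $\dot h_i$ gives $h_i=O(\varepsilon)$. ∎

### 5.2 Sign condition

**Lemma 5.3.** *If $\lambda$ is clear and $h$ is a quasimode, then*
$$\Big\langle\Big(\frac{d}{d\lambda}L_{\theta(\lambda)}\Big)h,h\Big\rangle\le-c\,\varepsilon^2.$$
*The derivative includes the dependence of $u$ on $\lambda$.*

*Proof.* We have $\partial_\lambda t_\ell=\varepsilon^2t_\ell/\rho+\rho\,\partial_\lambda\theta$. By (2.4),
$$|\partial_\lambda\theta|\le\varepsilon^2(\mathfrak g+C\varepsilon),\qquad\partial_\lambda\big(g'_\varepsilon(x,u)\big)=w_\xi+O(\varepsilon).$$
Let $S:=\sum\mu_j^2|h_{\ell j}|^2\ge\mu_0^2$. Using (5.2) to replace $|t_\ell|$ by $\mu_j$, we get
$$\varepsilon^{-2}\Big\langle\frac{dL_\theta}{d\lambda}h,h\Big\rangle\le-2\sum\mu_j(\mu_j-\mathfrak g)|h_{\ell j}|^2+\langle w_\xi h,h\rangle+C\varepsilon S.\tag{5.5}$$

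Consider the pairs $(\ell,j)$ with $\big||t_\ell|-\mu_j\big|\le\varepsilon$. Let $E'$ consist of those with $j\in\mathbb M\setminus\mathbb F$, and $E''$ of those with $j\in\mathbb S^c\setminus\mathbb M$. By (5.2) and Lemma 5.2, the pairs outside $E'\cup E''$ contribute at most $C\varepsilon^2$ to $S$. Discarding them changes (5.5) by $O(\varepsilon S)$.

The function $w_\xi$ has degree $\le2$ in $\varphi$. Suppose that it couples $(\ell,j)\in E'$ with $(\ell',j')\in E'\cup E''$. Then $|\ell-\ell'|\le2$, and
$$|\pm\bar\mu\cdot(\ell-\ell')+\mu_j\pm\mu_{j'}|\le3\varepsilon$$
for some choice of the two signs. By (H2) this forces $(\ell',j')=(\ell,j)$.

By (2.5), the corresponding diagonal entry is $\langle w_\xi\Psi_j,\Psi_j\rangle=2\mu_j(\mu_j-\beta_j)$. Therefore the right-hand side of (5.5) is at most
$$-2\sum_{E'}\mu_j(\beta_j-\mathfrak g)|h_{\ell j}|^2-\sum_{E''}\big(2\mu_j(\mu_j-\mathfrak g)-\|w_\xi\|_\infty\big)|h_{\ell j}|^2+C\varepsilon S.$$
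By (1.2) and (1.3), this is at most $-cS+C\varepsilon S$, which proves the lemma. ∎

### 5.3 Proof of Proposition 5.1

The sign is known only on quasimodes, so we cannot follow the eigenvalues of a truncated matrix. We count almost orthogonal vectors instead.

**Lemma 5.4.** *Let $A(\lambda)$, $\lambda\in I\subset\Lambda$, be a $C^2$ family of Hermitian $D\times D$ matrices with $\|A''\|\le C_0$, and let $0<\alpha\le1\le C_0$. Let $\Sigma$ be the set of $\lambda$ for which some unit vector $h$ satisfies*
$$\|A(\lambda)h\|\le\eta,\qquad\langle A'(\lambda)h,h\rangle\le-\alpha.$$
*Then $|\Sigma|\le CC_0D^3\alpha^{-2}\eta$.*

*Proof.* Cover $I$ by $CC_0D/\alpha$ subintervals $J$ of length at most $\alpha/(4C_0D)$. On such a $J$, the derivative $A'$ stays within $\alpha/(4D)$ of a fixed matrix $B$.

Suppose that $\Sigma\cap J$ contains $D+1$ points $\lambda_p$ at mutual distance at least $8D\eta/\alpha$, with corresponding unit vectors $h_p$. For $p\ne q$,
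$$\big|\langle(A(\lambda_p)-A(\lambda_q))h_p,h_q\rangle\big|\le2\eta,$$
and hence $|\langle Bh_p,h_q\rangle|\le\alpha/(2D)$. On the other hand $\langle Bh_p,h_p\rangle\le-3\alpha/4$.

The matrix $(\langle Bh_p,h_q\rangle)$ is thus strictly diagonally dominant. So the $D+1$ vectors $h_p$ are linearly independent, which is impossible. Consequently $\Sigma\cap J$ is covered by $D$ intervals of length $16D\eta/\alpha$. ∎

Apply Lemmas 5.3 and 5.4 to $A(\lambda):=\Pi_ML_{\theta(\lambda)}\Pi_M$, with $D=(2M+1)^b$, $C_0=CM^2$, $\alpha=c\varepsilon^2$, and $2\eta$ in place of $\eta$. For each curve, the clear values of $\lambda$ that admit a quasimode have measure at most $M^{3b+3}\eta$.

**Condition $(\mathrm B)_n$.** Consider a curve $\theta_\kappa$. The inequalities (5.1) with $\theta'=\theta_\kappa$ hold by (1.4) and the choice of $\tau$. In all other cases, (2.4) and (H4) give $|\partial_\lambda(\theta_\kappa-\theta')|\ge c\varepsilon^2$ on $I$. So the values of $\lambda$ that are not clear have measure at most $CM^\nu\varepsilon^{-2}\eta^{1/4}$. Hence $(\mathrm B)_n$ fails on a set of measure at most $M^{3b+4}\eta^{1/4}$.

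**Condition $(\mathrm A)_n$.** For each $\lambda$, the constants $\theta$ that violate (5.1) have measure at most $CM^\nu\eta^{1/4}$. By Fubini's theorem, the pairs $(\lambda,\theta)\in I\times[-M,M]$ that admit a quasimode have area at most $M^{3b+5}\eta^{1/4}$. By Chebyshev's inequality, $(\mathrm A)_n$ with $2\eta$ fails on a set of measure at most $M^{3b+6}N^{-1}\eta^{1/4}$.

Since $M^{3b+6}\le N^{\tau/8}$ and $\eta^{1/4}=N^{-\tau/4}$, the proposition follows. ∎

## 6 Proof of Theorem 1.1

We first show how to improve an approximate solution on a short interval of parameters, and then we iterate. Put $p_*:=2s_1+20\tau$.

### 6.1 Correction step

**Proposition 6.1 (Correction).** *There is a function $\Delta(N)=O(N^{-\infty})$ with the following property. Let $n\geq1$, $N:=N_n$ and $\delta:=\delta_n$. Let $U$ be admissible, of degree $\le N$, on an interval $I$ of length at most $2\delta$.*

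*Assume that $|\mathcal F(U)|_*\le N^{-p_*}$, and that the hypotheses of Proposition 4.1 hold at one point $\lambda_I\in I$. Then there is $U^+$ on $I$, of degree $\le N^2$ and satisfying (2.3), such that*
$$|\mathcal F(U^+)|_*\le\Delta(N),\qquad|U^+-U|_*\le N^{12\tau}\big(|\mathcal F(U)|_*+\Delta(N)\big),\qquad|U^+-U|_{s_1}\le\delta^2.$$

*Proof.* **Step 1. The approximate inverse.** The differential of $\mathcal F$ is triangular. Its off-diagonal part is an operator of order two applied to $\hat u$, and takes values in the $Y$ and $\Phi$ components. Let $\mathcal D$ be its diagonal part, frozen at $(\lambda_I,U(\lambda_I))$:
$$\mathcal D\hat U=\big(L_0\hat u,\ (L_0\hat Y_i)_i,\ (L_{\theta_k}\hat\Phi_k+\hat\theta_kZ_k)_k\big).$$
Apply Proposition 4.1 to each component, and then symmetrize as follows.

- For $\kappa=*$ the datum is real and even, while the elements of $\mathcal Z_*$ are odd. We keep the real even part of $h$, and the terms $c_ZZ$ disappear.
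- For $\kappa=k$, the map $h\mapsto\overline{h(-\varphi,x)}$ commutes with $L_{\theta_k}$ and fixes $Z_k$. We average $h$ with its image and put $\hat\theta_k:=\operatorname{Re}c_{Z_k}$.

These operations do not increase $\ell^1$ norms. For $R\in[N,N^2]$ we obtain real-linear maps $\mathcal R_R$, independent of $\lambda$ and respecting (2.3), which send degree $\le R$ to degree $\le2R$.

Consider the algebra norm $\|f\|_I:=\sum_{\alpha\le2}\frac{\delta^\alpha}{\alpha!}\sup_I\|\partial_\lambda^\alpha f\|_1$. For a tuple $f$, let $[\![f]\!]$ be the norm $\|\cdot\|_I$ of its first component plus $\delta$ times the sum of the norms of the others. Then $c\delta^3|f|_*\le[\![f]\!]\le C|f|_*$. Moreover, for $f$ of degree $\le R$,
$$[\![\mathcal R_Rf]\!]\le CN^{2\tau}[\![f]\!],\qquad[\![\mathcal D\mathcal R_Rf-f]\!]\le N^{-1}[\![f]\!].\tag{6.1}$$

**Step 2. Tails.** For an integer $q\geq1$ put $R_i:=N^{1+(i+1)/(2q)}$, for $-1\le i<q$. Let $U'$ have degree $\le2R_{i-1}$, with $|U'|_0\le C$. Bernstein's inequality and the chain rule give $|\mathcal F(U')|_s\le C_sR_{i-1}^{s+2}$. Hence, for $s>b$,
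$$[\![(\mathrm{Id}-\Pi_{R_i})\mathcal F(U')]\!]\le C_sR_i^{b-s}R_{i-1}^{s+2}\le C_sN^{2b+4-s/(2q)}.$$
For fixed $q$ we may choose $s$ so large that
$$[\![(\mathrm{Id}-\Pi_{R_i})\mathcal F(U')]\!]\le N^{-q}\tag{6.2}$$
for all $N$ above a threshold depending only on $q$.

From now on, $q=q(N)$ is the largest integer $\le N$ whose threshold is below $N$. Then $q(N)\to\infty$. We put $\Delta(N):=N^{-q(N)/2}$, and we may assume $\Delta(N)\le N^{-p_*}$.

**Step 3. Iteration.** Define $U^0:=U$ and, for $0\le i<q$,
$$U^{i+1}:=U^i+\hat U^i,\qquad\hat U^i:=-\mathcal R_{R_i}f^i,\qquad f^i:=\Pi_{R_i}\mathcal F(U^i).$$
Then $U^i$ has degree $\le2R_{i-1}\le N^2$. Put $e_i:=[\![\mathcal F(U^i)]\!]$. We claim that
$$e_{i+1}\le2N^{-1}e_i+N^{-q}.\tag{6.3}$$

Assume (6.3) for all indices below $i$. Then $e_j\le e_0+2N^{-q}$ for $j\le i$. By (6.1) and $q\le N$,
$$\sum_{j\le i}|\hat U^j|_*\le N^{12\tau}\big(|\mathcal F(U)|_*+N^{-q}\big).\tag{6.4}$$
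Since the degrees are at most $N^2$, the choice of $p_*$ gives $\sum_{j\le i}|\hat U^j|_{s_1}\le\delta^2$. Now write
$$\mathcal F(U^{i+1})=(\mathrm{Id}-\Pi_{R_i})\mathcal F(U^i)+(f^i-\mathcal D\mathcal R_{R_i}f^i)+\int_0^1\big(d\mathcal F(U^i+t\hat U^i)-\mathcal D\big)\hat U^i\,dt.$$
The first two terms have norm at most $N^{-q}+N^{-1}e_i$, by (6.2) and (6.1).

Consider the integral. The coefficients of the diagonal part of $d\mathcal F$ differ from those of $\mathcal D$ by $O(\delta)$ in the norm $\|\cdot\|_I$. This holds because $|I|\le2\delta$, $|U|_{s_1}\le C$ and $|U^i+t\hat U^i-U|_{s_1}\le\delta^2$. The off-diagonal part has bounded coefficients and gains a factor $\delta$ from the definition of $[\![\cdot]\!]$.

The operators involved have order two and act on functions of degree $\le N^2$. So the integral has norm at most
$$C\delta N^4[\![\hat U^i]\!]\le CN^{4-\tau}e_i\le N^{-1}e_i.$$
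This proves (6.3).

Finally put $U^+:=U^q$. By (6.3), $e_q\le(2/N)^q+2N^{-q}$. Hence $|\mathcal F(U^+)|_*\le C\delta^{-3}e_q\le N^{-q/2}$. The bounds on $U^+-U$ follow from (6.4). ∎

### 6.2 Iteration

We construct finite families $\mathcal I_n$ of disjoint compact intervals. On each interval we construct an admissible $U_n$, of degree $\le N_n^2$, such that
$$|\mathcal F(U_n)|_*=O(N_n^{-\infty}),\qquad|U_n-U_{n-1}|_s=O(N_n^{-\infty})\quad\forall s,\tag{6.5}$$
with constants independent of $n$, and where $U_{-1}:=U^{\rm app}$. For $\varepsilon$ small, the first bound implies $|\mathcal F(U_n)|_*\le N_{n+1}^{-p_*}$.

**First step.** Let $\mathcal I_0:=\{\Lambda\}$ and $U_0:=\Pi_{N_0}U^{\rm app}$. Since $N_0$ is comparable to a fixed power of $\varepsilon^{-1}$, Proposition 2.1 gives (6.5).

**Choice of the intervals.** Suppose that $\mathcal I_{n-1}$ and $U_{n-1}$ have been constructed. Divide each interval of $\mathcal I_{n-1}$ into equal pieces, of length between $\delta_n$ and $2\delta_n$. Shrink each piece about its centre by the factor $1-N_n^{-1}$.

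Let $\mathcal I_n$ consist of the resulting intervals $I$ that contain a point $\lambda_I$ with the following properties:

- $\lambda_I$ satisfies (NR);
- at $\lambda_I$, the family $U_{n-1}$ satisfies $(\mathrm B)_n$, and also $(\mathrm A)_n$ with $2\eta_n$.

**Construction of $U_n$.** Fix $I\in\mathcal I_n$. Let $1\le n'<n$, and let $I'\in\mathcal I_{n'}$ contain $I$. By the previous corrections,
$$|\lambda_I-\lambda_{I'}|+\|u_{n-1}(\lambda_I)-u_{n'-1}(\lambda_{I'})\|_{C^0}\le C\delta_{n'}.$$
For $|\theta|\le M_{n'}$, the two corresponding operators $L_\theta$ therefore differ by at most $C\delta_{n'}M_{n'}^2\le\eta_{n'}$ on functions of degree $\le M_{n'}$. So $U_{n-1}$ satisfies $(\mathrm A)_{n'}$ at $\lambda_I$.

Since $N_{n-1}^2\le N_n$, Proposition 6.1 applies to $U_{n-1}$ on $I$. We set $U_n:=U_{n-1}^+$. This family is admissible, because
$$|U_n-U^{\rm app}|_{s_1}\le O(\varepsilon^\infty)+\sum_{n'\ge1}\delta_{n'}^2\le\varepsilon^3.$$
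The first bound in (6.5) holds with the fixed function $\Delta$. The second follows from Proposition 6.1 and the inequality $|f|_s\le C_sN_n^{2s}|f|_*$, valid for $f$ of degree $\le N_n^2$.

**Measure of the Cantor set.** Put $\mathcal G:=\bigcap_n\bigcup_{I\in\mathcal I_n}I$. This set is compact and has empty interior.

At step $n$ the shrinking removes measure at most $|\Lambda|/N_n$. Every discarded interval is contained in the union of the set where (NR) fails and the exceptional sets of Proposition 5.1. The family $\mathcal I_{n-1}$ has at most $C\delta_{n-1}^{-1}\le CN_n^{\tau/16}$ members, so these exceptional sets have total measure at most $C/N_n$. With Lemma 3.1 we obtain
$$|\Lambda\setminus\mathcal G|\le C\varepsilon+C\sum_{n\ge1}N_n^{-1}\le C\varepsilon^{\chi/(2\sigma)}.$$

**Convergence.** For $\lambda\in\mathcal G$, the bounds (6.5) show that $u_n(\lambda)$ converges in every $C^s$. The limit $u_\lambda$ is real and even in $\varphi$, and it solves (1.5). Moreover $u_\lambda-u^{\rm app}(\lambda)=O(\varepsilon^\infty)$ in every $C^s$. Hence (2.4) gives $\|u_\lambda-v_{\xi(\lambda)}\|_{C^s}\le C_s\varepsilon$.

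Finally, let $\lambda\ne\lambda'$ be in $\mathcal G$, and let $n$ be the last step at which they lie in the same interval. Because of the shrinking, $|\lambda-\lambda'|\ge\delta_{n+1}/N_{n+1}$. By (6.5),
$$\|u_\lambda-u_{\lambda'}\|_{C^s}\le|u_n|_s\,|\lambda-\lambda'|+O(N_{n+1}^{-\infty})\le C_s|\lambda-\lambda'|.$$
This completes the proof of Theorem 1.1. ∎
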